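\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bits}{\{0,1\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Monotone Encodings of the Hamming Ball:\\
Existence, Constructions, and Optimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\cB(n,w)$ denote the Hamming ball, regarded as the family of subsets of $[n]$ with at most $w$ elements. A \emph{monotone encoding} is an injection $\psi\colon\cB(n,w)\to\bits^m$ that preserves inclusion. Such an encoding stores a growing set on a write-once memory without recording the order in which its elements arrived. Moran, Naor, and Segev asked for the least possible length $m$, and Alon and Hod determined it up to a constant factor.

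We prove that for all sufficiently large $m\ge w^{11}$, a monotone encoding exists if and only if $|\cB(n,w)|\le 2^m$. This gives the optimal length exactly for every $w$ and all large $n$. We also show that the optimal length is $(1+o(1))\log_2|\cB(n,w)|$ throughout the range $w=o(n)$. This range is best possible: if $w/n$ tends to any constant in $(0,1/2)$, then the optimal length exceeds the counting bound by a constant factor. For fixed $w$, we give asymptotically optimal encodings that can be computed and inverted in polynomial time.
\end{abstract}

\section{Introduction}

We identify a binary word with its support. Thus $\bits^m$ is the family of all subsets of $[m]$, the weight of a word is its cardinality, and the \emph{Hamming ball} is $\cB(n,w)=\{S\subseteq[n]:|S|\le w\}$. An injection between a ball and a cube exists as soon as their cardinalities permit one. It is much less clear what happens when the injection must also respect the order.

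Chee, Etzion, Kiah, and Vardy~\cite{CEKV} studied a question of this kind for \emph{domination mappings}. These are injections from the cube into the ball in which a zero at an input position forces zeros at prescribed output positions. Their main theorem states that, for fixed $w$ and large $m$, the condition on cardinalities is the only obstruction. We consider injections in the opposite direction, and require that switching off input positions never switches on an output position.

\begin{definition}
A map $\psi$ from a partially ordered set to $\bits^m$ is {\bf monotone} if $S\le S'$ implies $\psi(S)\subseteq\psi(S')$, and we call $m$ its {\bf length}. An {\bf $(m,n,w)$-monotone encoding} is an injective monotone map $\psi\colon\cB(n,w)\to\bits^m$. The least $m$ for which one exists is denoted by $\rho(n,w)$.
\end{definition}

All logarithms are to base $2$. Injectivity gives the \emph{counting bound}
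\begin{equation}\label{counting}
\rho(n,w)\ \ge\ \bigl\lceil\log|\cB(n,w)|\bigr\rceil .
\end{equation}

\begin{example}
Write sets as strings of their elements. A $(5,6,2)$-monotone encoding is given by
\[
6\mapsto 12,\quad 36\mapsto 123,\quad 46\mapsto 124,\quad 56\mapsto 125,\quad
16\mapsto 1234,\quad 26\mapsto 1235,\quad 12\mapsto 1245,
\]
with $\psi(S)=S$ for all other sets. In contrast, there is no $(4,5,2)$-monotone encoding, although $|\cB(5,2)|=2^4$. Indeed, the image of a singleton must be nonzero and must have at least four proper supersets, and only four words of length $4$ qualify. \hfill$\Box$
\end{example}

\subsection{Applications to storage on write-once memories}

In a write-once memory~\cite{RS}, a cell can change from $0$ to $1$ but not back. Suppose that such a memory holds $\psi(S)$. Monotonicity allows us to insert a new element $x$ by overwriting $\psi(S)$ with $\psi(S\cup\{x\})$. The contents then determine the set and reveal nothing about the order of insertion. Moran, Naor, and Segev~\cite{MNS} were led to this model by the problem of storing votes in a hostile environment, and they asked for the value of $\rho(n,w)$.

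Superimposed codes~\cite{KS} give monotone encodings of length $O(w^2\log n)$. The length was reduced to $w\cdot\mathrm{polylog}\,n$ in~\cite{MNS}. Alon and Hod~\cite{AH} then proved that $\rho(n,w)=\Theta(w\log(n/w))$ for $w\le n/2$, and constructed an encoding of length $2\log n+O(1)$ for $w=2$. They also showed that \eqref{counting} can fail by a constant factor for some radii proportional to $n$. As far as we know, these have remained the best results on the problem.

\subsection{Our contributions}

We determine the optimal length exactly when $n$ is large compared with $w$.

\begin{theorem}\label{exact}
There is an absolute constant $m_0$ such that, for all $w\ge1$ and $m\ge\max\{m_0,w^{11}\}$, an $(m,n,w)$-monotone encoding exists if and only if $|\cB(n,w)|\le2^m$. In particular,
\[
\rho(n,w)=\Bigl\lceil\log\sum_{j=0}^w\binom nj\Bigr\rceil
\qquad\text{whenever }\ \log(n/w)\ge\max\{m_0,w^{10}\}.
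\]
\end{theorem}

In this range, monotonicity does not cost a single cell. Our second result gives the asymptotic value for every sublinear radius.

\begin{theorem}\label{asymptotic}
For every $\varepsilon>0$ there is a constant $C$ such that
$\rho(n,w)\le(1+\varepsilon)\log|\cB(n,w)|$ for all $w\ge1$ and $n\ge Cw$.
\end{theorem}

The third result shows that $C$ must grow as $\varepsilon\to0$, and that the counting bound fails at every intermediate density.

\begin{theorem}\label{converse}
For every $\kappa>0$ there is a $\delta>0$ such that
$\rho(n,w)\ge(1+\delta)\log|\cB(n,w)|$ whenever $n$ is sufficiently large and $\kappa n\le w\le(1/2-\kappa)n$.
\end{theorem}

The identity map is asymptotically optimal when $w/n\to1/2$. Hence, for $1\le w\le n/2$ and $n\to\infty$,
\[
\frac{\rho(n,w)}{\log|\cB(n,w)|}\to1
\qquad\text{if and only if}\qquad
\min\Bigl\{\frac wn,\ \frac12-\frac wn\Bigr\}\to0 .
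\]

The domination property constrains each word separately, so a domination mapping is a matching in a bipartite graph. Monotonicity ties together the images of different sets, and calls for another approach. Our main tool is the \emph{fair-share construction}. Each element of $S$ switches on cells along its own random sequence, and the credit for a cell is divided among the elements that use it. An element continues until it has earned a fixed quota. The resulting map is monotone and its weight is almost determined by $|S|$. Moreover, an element whose cells are covered by other elements must probe at least twice its quota. At density $1/2$, this factor of two is exactly what is needed to reach the counting bound.

Section~\ref{sec:basic} collects some basic facts, and Section~\ref{sec:necessary} proves Theorem~\ref{converse}. In Section~\ref{sec:constructions} we analyze the fair-share construction, show how to remove its remaining ambiguity at negligible cost, and deduce Theorem~\ref{asymptotic}. These arguments are probabilistic. Section~\ref{sec:algorithm} gives a deterministic polynomial-time scheme for fixed $w$. Theorem~\ref{exact} is proved in Section~\ref{sec:existence}. The last step of that proof follows~\cite{CEKV} in applying Hall's theorem to a compatibility graph.

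\section{Basic Properties of Monotone Encodings}\label{sec:basic}

Restrictions, compositions, and concatenations of monotone maps are monotone. In particular, $\rho(n,w)$ is nondecreasing in $n$ and $w$. The next lemma shows that a short label can always be attached to a set.

\begin{lemma}\label{labels}
For every function $\chi\colon\cB(n,w)\to[N]$ there is a monotone map of length $w\lceil\log(N+1)\rceil$ whose value at $S$ determines $|S|$ and $\chi(S)$.
\end{lemma}

\begin{proof}
Use $w$ fields of $\lceil\log(N+1)\rceil$ bits, and map $\varnothing$ to zero. If $|S|=j\ge1$, fill the first $j-1$ fields with ones, write $\chi(S)$ in field $j$, and leave the other fields zero. This map is monotone, and field $j$ is its last nonzero field.
\end{proof}

For the storage of small exceptional sets we use the result of Alon and Hod.

\begin{theorem}[\cite{AH}]\label{alonhod}
For $1\le w\le n$ we have $\rho(n,w)=O\bigl(w\log(2n/w)\bigr)$, with an absolute implied constant.
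\end{theorem}

Let $H$ denote the binary entropy function, as well as the entropy of a random variable. Define
\[
y(u)=2^{H(u)/u}\qquad(0<u\le1/2),
\]
and note that $y(1/2)=4$.

\begin{lemma}\label{yfacts}
For $0<u\le1/2$, $0<s\le1$, and $z>0$, we have
\[
1\le y(u)\le u^{-2},\qquad y(su)\ge y(u)/s,\qquad y(u)(e^z-1)\le e^{z/u}.
\]
\end{lemma}

\begin{proof}
Put $x=(1-u)/u\ge1$, so that $u\,y(u)=(1+1/x)^x$. This increases with $x$, which gives the second claim. It is also at most $1+x=1/u$. Indeed, equality holds at $x=1$, and the derivative of $x\ln(1+1/x)$ is at most $\frac1x-\frac1{1+x}\le\frac1{1+x}$. This gives the first claim. Finally, with $p=1-e^{-z}$ we have $(e^z-1)^ue^{-z}=p^u(1-p)^{1-u}\le2^{-H(u)}$, which is the third.
\end{proof}

\section{Necessary Conditions}\label{sec:necessary}

Suppose that the radius is linear and the counting bound is nearly attained. Then the output bits must be almost independent, and we shall see that each is essentially a function of boundedly many input bits. Independent monotone functions must use disjoint sets of variables, and this forces them to lose information.

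Let $X_p$ be a random subset of $[n]$ containing each element independently with probability $p$. The \emph{influence at $p$} of a coordinate on a Boolean function $f$ is the probability that flipping this coordinate changes $f(X_p)$. We use three standard results, all of which can be found in~\cite{OD}.
\begin{itemize}
\item \emph{Harris's inequality.} Two monotone functions of $X_p$ have nonnegative covariance.
\item \emph{The Margulis--Russo formula.} If $f$ is monotone, then $\frac{d}{dp}\E f(X_p)$ is the sum of the influences at $p$.
\item \emph{Friedgut's theorem}~\cite{Fr}. For all $\zeta,\varepsilon,I>0$ there is an $M$ with the following property. If $\zeta\le p\le1-\zeta$ and the influences on $f$ at $p$ sum to at most $I$, then $\Pr[f(X_p)\ne g(X_p)]\le\varepsilon$ for some Boolean function $g$ of at most $M$ coordinates.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{converse}]
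If the theorem fails, there is a sequence of $(m,n,w)$-monotone encodings $\psi$ with $n\to\infty$, $w/n\to\omega\in(0,1/2)$, and $m/n\to H(\omega)$. Extend $\psi$ to $\bits^n$ by sending every set outside the ball to $[m]$. Its coordinates $f_1,\dots,f_m$ are monotone Boolean functions. Put $a_j(p)=\E f_j(X_p)$ and $p_0=w/n-n^{-1/3}$. For $p\le p_0$, the set $X_p$ lies in the ball with probability $1-o(1)$. Therefore
\begin{equation}\label{lossless}
H\bigl(X_p\mid\psi(X_p)\bigr)=o(n)
\qquad\text{and}\qquad
\sum_{j=1}^mH(a_j(p))\ge H(\psi(X_p))=nH(p)-o(n).
\end{equation}
Write $X=X_{p_0}$ and $Y=\psi(X)$, and fix a small $\varepsilon>0$. By \eqref{lossless}, there is a constant $\eta\in(0,\omega/2)$ such that, for large $n$, all but $\varepsilon m$ indices $j$ satisfy $|a_j(p)-1/2|\le\varepsilon$ at both $p=p_0-\eta$ and $p=p_0$. Call these indices \emph{good}.

Let $j$ be good. Some $p\in[p_0-\eta,p_0]$ has $a_j'(p)\le1/\eta$. By Friedgut's theorem, $f_j(X_p)$ is approximated with error probability at most $\varepsilon$ by a function of a set $J$ of at most $M$ coordinates, where $M$ does not depend on $n$ or $j$. Realize $X_p$ as $X\cap Z$, with $Z$ an independent random set of density $p/p_0$. By monotonicity, $\Pr[f_j(X)\ne f_j(X\cap Z)]\le2\varepsilon$. Fixing a suitable value of $Z$, we find that $f_j(X)$ is approximated with error at most $3\varepsilon$ by a function of $X\cap J$.

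Let $J_j$ consist of the coordinates in $J$ whose influence on $f_j$ at $p_0$ is at least $\varepsilon/M$. Resampling the coordinates outside $J$ changes $f_j(X)$ with probability at most $6\varepsilon$. Resampling those in $J\setminus J_j$, one at a time, changes it with probability at most $\varepsilon$. Fixing the resampled values suitably gives a Boolean function $g_j$ of $X\cap J_j$ with
\begin{equation}\label{junta}
\Pr[f_j(X)\ne g_j]\le7\varepsilon .
\end{equation}
The mean of $g_j$ is within $8\varepsilon$ of $1/2$. A Boolean function of at most one coordinate has mean $0$, $p_0$, $1-p_0$, or $1$. Hence $|J_j|\ge2$, provided that $8\varepsilon<1/2-\omega$.

Suppose that $i\ne j$ are good and $x\in J_i\cap J_j$. Conditioning on coordinate $x$ and applying Harris's inequality, we get
\[
\operatorname{Cov}\bigl(f_i(X),f_j(X)\bigr)\ge p_0(1-p_0)(\varepsilon/M)^2.
\]
By Pinsker's inequality, these two bits have joint entropy at most $2-c$, where $c>0$ does not depend on $n$. Since $H(Y)=m-o(n)$, a maximal collection of disjoint pairs $\{i,j\}$ of this kind has $o(n)$ members. After removing them, we are left with a set $I$ of at least $(1-2\varepsilon)m$ good indices whose sets $J_j$ are pairwise disjoint.

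Put $g=(g_j)_{j\in I}$. By \eqref{lossless} and \eqref{junta},
\[
H(X\mid g)\le H(X\mid Y)+H(Y\mid g)\le\bigl(2\varepsilon+H(7\varepsilon)+o(1)\bigr)m .
\]
On the other hand, disjointness gives $H(X\mid g)\ge\sum_{j\in I}H(X\cap J_j\mid g_j)$. Two coordinates of $J_j$ take each of their four values with probability at least $p_0^2$, so any guess of $X\cap J_j$ from the single bit $g_j$ is wrong with probability at least $2p_0^2$. Conditional entropy is at least the least error probability of such a guess. Letting $n\to\infty$, we obtain $2\omega^2(1-2\varepsilon)\le2\varepsilon+H(7\varepsilon)$, which is false for small $\varepsilon$.
\end{proof}

We do not know the asymptotic value of $\rho(n,w)/n$ in this range.

\section{Constructions}\label{sec:constructions}

We first construct a monotone map of almost optimal length under which every word has few preimages. We then separate these preimages with a second, much shorter, monotone map.

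\subsection{Fair-share construction}\label{sec:fair}

Give each $x\in[n]$ an infinite sequence $h_x$ of \emph{probes}, which are independent uniform elements of $[m]$. Almost surely every position occurs in every sequence, and we assume that this is so.

Let $S$ be nonempty. A \emph{length vector} $\ell=(\ell_x)_{x\in S}$ of nonnegative integers selects the first $\ell_x$ probes of each $x\in S$. Let $c_{x,i}$ be the number of selected probes of $x$ that equal $i$, and put $c_i=\sum_xc_{x,i}$. Position $i$ is \emph{covered} if $c_i>0$. The \emph{share} of $x$ is
\[
\sigma_x(\ell)=\sum_{i:\,c_i>0}\frac{c_{x,i}}{c_i}.
\]
The shares add up to the number of covered positions. Increasing $\ell_x$ by one raises $\sigma_x$ by an amount in $[0,1]$, and does not raise any other share.

\begin{lemma}\label{fair}
Let the quota $q$ be a positive integer with $|S|(q+1)\le m/2$. Among the length vectors for which all shares are at least $q$, there is a coordinatewise least one. Let $F_q(S)$ be the set that it covers, and put $F_q(\varnothing)=\varnothing$. Then, for nonempty $S$,
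\[
q|S|\le|F_q(S)|<(q+1)|S|,
\]
and $F_{q'}(S')\subseteq F_q(S)$ whenever $S'\subseteq S$ and $1\le q'\le q$.
\end{lemma}

\begin{proof}
Start from $\ell=0$, and increment $\ell_x$ whenever $\sigma_x(\ell)<q$. All shares remain below $q+1$, so fewer than $m$ positions are ever covered. Thus no $\ell_x$ grows without bound, and the process stops with all shares in $[q,q+1)$.

Let $\ell^*$ be any vector whose shares are at least $q$. If $\ell\le\ell^*$ and $\ell_x=\ell^*_x$, then $\sigma_x(\ell)\ge\sigma_x(\ell^*)\ge q$. Hence the process never leaves the region $\ell\le\ell^*$, and it ends at the least vector. The restriction of this vector to $S'$ has all shares at least $q'$, which proves the last claim.
\end{proof}

This least-fixed-point argument is familiar from deferred acceptance~\cite{GS}, which was applied to history-independent hashing in~\cite{BG}. If the lengths were fixed in advance, we would have a random superimposed code. For very sparse sets, such codes are known to approach the counting bound on \emph{most} inputs~\cite{AJS}. The variable lengths allow us to control \emph{all} inputs.

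Call $S$ \emph{tame} if every length vector on $S$ with sum $6m$ covers more than $m/2$ positions. If $|S|=j\le m/4$, a union bound over length vectors and covered sets gives
\begin{equation}\label{tame}
\Pr[S\text{ is not tame}]\le\binom{6m+j}{j}2^m2^{-6m}\le(25e)^{m/4}\,2^{-5m}\le2^{-3m}.
\end{equation}
The following lemma is the central estimate of the paper. It holds however the probes of the elements of $A$ are chosen.

\begin{lemma}\label{key}
Let $|S|=j\ge1$ and $q\ge1$, and suppose that $j(q+1)\le um$ with $u\le1/2$. For every $A\subseteq S$ and every $U\subseteq[m]$,
\[
\Pr\bigl[S\text{ is tame and }F_q(S)=U\ \big|\ (h_x)_{x\in A}\bigr]
\ \le\ (m/j)^{6j}\,y(u)^{-q|S\setminus A|}.
\]
\end{lemma}

\begin{proof}
Write $T=S\setminus A$ and $y=y(u)$. We may assume that $T\ne\varnothing$ and $|U|\le um$. If $S$ is tame, its least vector has positive entries and sum at most $6m$. Fix such a vector $\ell$. We bound the probability that it covers exactly $U$ and has all shares at least $q$.

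Let $V$ be the set covered by the selected probes of $A$. This set is fixed by the conditioning, and we may assume that $V\subseteq U$. Let $t_i$ count the selected probes of $T$ that equal $i$. A position $i\in V$ contributes at most $t_i/(t_i+1)\le t_i/2$ to the total share of $T$. Our event therefore implies
\begin{equation}\label{event}
t_i=0\ \ (i\notin U),\qquad t_i\ge1\ \ (i\in U\setminus V),\qquad
q|T|\le|U\setminus V|+\frac12\sum_{i\in V}t_i .
\end{equation}
Put $N=\sum_{x\in T}\ell_x$ and $z=N/m$. Suppose for a moment that the $t_i$ are independent Poisson variables of mean $z$. Bound the indicator of the last inequality in \eqref{event} by $y$ raised to the difference of its two sides. Then \eqref{event} has probability at most
\[
y^{-q|T|}\,e^{-zm}\bigl(y(e^z-1)\bigr)^{|U\setminus V|}\bigl(e^{z\sqrt y}\bigr)^{|V|}
\ \le\ y^{-q|T|}\,e^{-zm+z|U|/u}\ \le\ y^{-q|T|},
\]
by Lemma~\ref{yfacts}. The true law of $(t_i)$ is this Poisson law conditioned on $\sum_it_i=N$, an event of probability at least $1/(e\sqrt N)$. So the true probability is at most $e\sqrt{6m}\,y^{-q|T|}$.

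It remains to sum over $\ell$. Since $m/j\ge4$, there are at most $\binom{6m+j}{j}\le(7em/j)^j\le(m/j)^{4j}$ vectors, and $e\sqrt{6m}\le m^2\le(m/j)^{2j}$.
\end{proof}

\subsection{Counting preimages}\label{sec:preimages}

We convert conditional probabilities into bounds on preimages by a standard moment argument (cf.~\cite{JOR}).

\begin{lemma}\label{moments}
For each $j$-subset $S$ of $G\subseteq[n]$, let $I_S$ be an indicator determined by $(h_x)_{x\in S}$. Suppose that $\E[I_S\mid(h_x)_{x\in A}]\le\pi_{|A|}$ for all $A\subseteq S$. Then $Z=\sum_SI_S$ satisfies, for every positive integer $L$,
\[
\bigl(\E Z^L\bigr)^{1/L}\le\sum_{a=0}^j\binom{Lj}{a}\binom{|G|}{j-a}\pi_a .
\]
\end{lemma}

\begin{proof}
Expand $Z^L$ as a sum over sequences $S_1,\dots,S_L$. Given $S_1,\dots,S_{i-1}$, condition on the probes of their union $W$, which has at most $Lj$ elements. At most $\binom{Lj}{a}\binom{|G|}{j-a}$ choices of $S_i$ meet $W$ in $a$ elements, and each has conditional probability at most $\pi_a$. Apply this bound for $i=L,L-1,\dots,1$.
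\end{proof}

\begin{proposition}\label{fibres}
Let $\lambda=\log(n/w)\ge1$. There is a monotone map on $\cB(n,w)$ of length at most $w(\lambda+4)$ under which every word has at most $w\bigl(60(\lambda+4)^7\bigr)^w$ preimages.
\end{proposition}

\begin{proof}
Take $q=\lceil\lambda/2\rceil$, $L=2(q+1)\le\lambda+4$, and $m=Lw$. Since $|\cB(n,w)|\le(en/w)^w\le2^m$, all sets in the ball are tame with probability at least $1-4^{-m}$.

Fix $U$ and $1\le j\le w$, and let $Z$ count the tame $j$-sets with $F_q(S)=U$. Lemma~\ref{key}, with $u=1/2$, allows us to take $\pi_a=L^{6w}(w/n)^{j-a}$. Since $\binom ni(w/n)^i\le e^w$ and $\sum_{a\le w}\binom{Lw}{a}\le(eL)^w$, Lemma~\ref{moments} gives $(\E Z^L)^{1/L}\le(e^2L^7)^w$. By Markov's inequality, $Z>(60L^7)^w$ with probability at most $8^{-m}$. A union bound over the $w2^m$ pairs $(j,U)$ completes the proof.
\end{proof}

\subsection{Monotone hashing}

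Our next goal is a hashing theorem, which says that any small ambiguity can be resolved by a short monotone map. Twice in its proof we use an idea from~\cite{MNS,AH}: the items that a first stage fails to record form a set that grows with the input, so a second stage can store that set. We begin with counters, ordered coordinatewise.

\begin{lemma}\label{counters}
Let $K\ge2$, and let $M$ be sufficiently large in terms of $K$. The vectors $c\in\{0,\dots,K\}^M$ with $\sum_bc_b\le M$ admit an injective monotone map of length $O(M\log^{2/3}K)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Identify a vector $c\in\{0,\dots,K\}^M$ with its set of \emph{units} $\{(b,i):1\le i\le c_b\}$. Let $C=16\lceil\log^{1/3}K\rceil$. Each of the $KM$ possible units makes $C$ independent uniform throws into $[C^2M]$. Let $P(c)$ be the set of positions hit by the units of $c$.

If $|c|\le2M$, then each of its at most $2CM$ throws repeats an earlier one with conditional probability at most $2/C$. The probability of $16M$ or more repeats is thus at most $(4M)^{16M}/(16M)!\le(e/4)^{16M}<2^{-8M}$. There are at most $\binom{3M}{M}\le8^M$ such vectors. We can therefore fix the throws so that each of them has fewer than $16M$ repeats.

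Now let $|c|\le M$, and let $\hat c$ be the largest vector with $P(\hat c)\subseteq P(c)$. It contains $c$, is determined by $P(c)$, and increases with $c$. We have $|\hat c|\le2M$, because a vector with exactly $2M$ units hits more than $2CM-16M\ge CM\ge|P(c)|$ positions.

Call a unit of $\hat c$ \emph{hidden} if each of its positions receives at least two throws from $\hat c$. At most $32M$ throws land on such positions, so at most $32M/C$ units are hidden. Let $Q(c)$ be the set of hidden units that belong to $c$. Then $Q$ is monotone. Every unit of $\hat c$ that is not hidden must belong to $c$, so $P(c)$ and $Q(c)$ together determine $c$. We store $P(c)$ directly and $Q(c)$ by Theorem~\ref{alonhod}. The total length is $C^2M+O\bigl((M/C)\log(KC)\bigr)=O(M\log^{2/3}K)$.
\end{proof}

\begin{theorem}\label{hashing}
For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds whenever $w$ and $\lambda=\log(n/w)$ are both sufficiently large. For every partition of $\cB(n,w)$ into classes of size at most $2^{\delta w\lambda}$, some monotone map of length at most $\varepsilon w\lambda$ is injective on each class.
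\end{theorem}

\begin{proof}
Let $t$ be a large integer, and put $\tau=2^{-20(t+3)}$ and $K=10/\tau$. Choose $\gamma>0$ so that $1/\gamma$ is an integer and $8e\gamma/\tau\le2^{-16t/\tau}$. Set $N=2^{1/\gamma}+1$ and $\delta=1/N$. We take $w$ and $\lambda$ large in terms of these constants, and write $D=\lceil\lambda/t\rceil$ and $s=\lfloor\tau w\rfloor$.

Arrange $Dw$ bins in $D$ rows of $w$. Place each $x\in[n]$ in one bin of each row, uniformly and independently. With probability at least $1-2^{1-D}$,
\begin{equation}\label{expansion}
\text{every $X\subseteq[n]$ with $|X|\le s$ occupies at least $0.9D|X|$ bins.}
\end{equation}
Indeed, since $D\ge20$, the probability that some set of size $i\le s$ violates this is at most
\[
\binom ni2^{Di}\Bigl(\frac iw\Bigr)^{Di/10}
\le\Bigl(2^{(t+2)D}\Bigl(\frac iw\Bigr)^{D/10-1}\Bigr)^i
\le\bigl(2^{t+2}\tau^{1/20}\bigr)^{Di}=2^{-Di}.
\]

Let $c_b(S)$ be the number of elements of $S$ in bin $b$, truncated at $K$. Call $b$ \emph{full} if $c_b(S)=K$, and let $R(S)$ be the set of elements of $S$ that lie in at least $D/2$ full bins. Both $c(S)$ and $R(S)$ increase with $S$. There are at most $Dw/K$ full bins. Under \eqref{expansion}, any $X\subseteq R(S)$ with $|X|\le s$ therefore satisfies $0.9D|X|\le Dw/K+D|X|/2$, so that $|X|\le\tau w/4<s$. Hence $|R(S)|<s$. By Lemma~\ref{counters} and Theorem~\ref{alonhod}, the pair $(c(S),R(S))$ can be stored monotonically in
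\[
O(Dw\,t^{2/3})+O\bigl(\tau w(\lambda+t)\bigr)=O(t^{-1/3}w\lambda)
\]
bits. We choose $t$ so that this is at most $\varepsilon w\lambda/2$.

Call a tuple $(S_1,\dots,S_N)$ of distinct sets from one class \emph{bad} if the pair $(c(S_i),R(S_i))$ does not depend on $i$. It suffices to find a placement that satisfies \eqref{expansion} and has no bad tuple. Lemma~\ref{labels} then separates the remaining sets with $w\lceil\log(N+1)\rceil\le\varepsilon w\lambda/2$ further bits.

Fix a tuple. The \emph{pattern} of $x$ is the vector in $\bits^N$ that records which $S_i$ contain $x$. Call $x$ \emph{variable} if its pattern is not constant. Suppose that \eqref{expansion} holds and the tuple is bad. The full bins are then the same for all $S_i$. A variable element lies in fewer than $D/2$ of them, since otherwise it would belong to one, and hence all, of the sets $R(S_i)$. By \eqref{expansion}, if $|X|\le s$ then at least $0.8D|X|$ bins contain exactly one element of $X$. Consequently, for any set $X$ of at most $s$ variable elements,
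\begin{equation}\label{unique}
\text{at least $0.3D|X|$ bins are not full and contain exactly one element of $X$.}
\end{equation}
If $|S_i\triangle S_j|\le s$ for some $i\ne j$, then \eqref{unique} with $X=S_i\triangle S_j$ gives $c(S_i)\ne c(S_j)$, a contradiction. So we need only consider tuples whose pairwise distances all exceed $s$.

For such a tuple, we can choose, independently of the placement, a set $X$ of $s$ variable elements in which each pattern occurs at most $\lceil\gamma w\rceil$ times. To see this, take $\lceil\gamma w\rceil$ elements of each nonconstant pattern, or all of them if there are fewer. Suppose that fewer than $s$ elements are taken. Then fewer than $1/\gamma$ nonconstant patterns have elements left over. As $N>2^{1/\gamma}$, there are indices $i\ne j$ at which each of these patterns has equal entries. But then all of $S_i\triangle S_j$ was taken, which is impossible.

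Condition on the placement of the elements outside $X$, and let $o_b\in\Z^N$ be the sum of their patterns in bin $b$. Say that $b$ \emph{requests} a nonconstant pattern $\pi$ if $o_b+\pi$ is a constant vector. A bin requests at most one pattern. Let $Y$ count the pairs $(x,d)\in X\times[D]$ such that the bin of $x$ in row $d$ requests the pattern of $x$. This is a sum of independent indicators, and $\E Y\le D\lceil\gamma w\rceil\le2\gamma Dw$.

If \eqref{expansion} holds and the tuple is bad, every bin counted in \eqref{unique} contributes to $Y$. Hence $Y\ge0.3Ds\ge\tau Dw/4$. By the Chernoff bound, this has probability at most
\[
(8e\gamma/\tau)^{\tau Dw/4}\le2^{-4tDw}\le2^{-4w\lambda}.
\]
There are at most $|\cB(n,w)|\,2^{N\delta w\lambda}\le2^{3w\lambda}$ tuples, so the required placement exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
Let $\lambda=\log(n/w)$, and note that $\log|\cB(n,w)|\ge w\lambda$. The preimages in Proposition~\ref{fibres} have size $2^{O(w\log\lambda)}$. Once $w$ and $\lambda$ exceed constants that depend on $\varepsilon$, Theorem~\ref{hashing} applies to these preimages with $\varepsilon/2$ in place of $\varepsilon$. Concatenating the two maps gives a monotone encoding of length at most $w(\lambda+4)+\varepsilon w\lambda/2\le(1+\varepsilon)w\lambda$. The finitely many remaining values of $w$ are covered by Theorem~\ref{exact}, whose proof does not use this subsection.
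\end{proof}

\section{Polynomial-Time Algorithm}\label{sec:algorithm}

For fixed $w$, concatenation turns Theorem~\ref{exact} into an explicit scheme.

\begin{theorem}
For every fixed $w$ there are monotone encodings of $\cB(n,w)$ of length $(1+o(1))\,w\log n$ that can be computed and inverted deterministically in time polynomial in $\log n$.
\end{theorem}

\begin{proof}
Let $Q=\lfloor(\log\log n)^{1/(2w)}\rfloor$ and $L=\lceil\log n/\log Q\rceil$. For large $n$, Theorem~\ref{exact} gives a monotone encoding $\psi_0$ of $\cB(Q,w)$ of length at most $w\log Q+2$. We find it by searching through $2^{O(Q^w\log Q)}=(\log n)^{o(1)}$ maps.

Write the elements of $[n]$ as strings of $L$ digits from $[Q]$, and let $S_i$ be the set of $i$-th digits of the elements of $S$. Store $\psi_0(S_1),\dots,\psi_0(S_L)$. To recover $S$, it is enough to know, for each element in increasing order and each $i$, the rank of its $i$-th digit in $S_i$. For a given $|S|$, this is a label with at most $w^{wL}$ values, and we store it by Lemma~\ref{labels}. The total length is $Lw\log Q+O(L)=(1+o(1))\,w\log n$, and all steps take polynomial time.
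\end{proof}

\section{Existence Proof}\label{sec:existence}

We now prove Theorem~\ref{exact}. The case $w=1$ is trivial, so assume that $2\le w\le m^{1/11}$. All asymptotic statements are for $m\to\infty$, uniformly in $w$. By restriction, it suffices to treat the largest $n$ with $|\cB(n,w)|\le2^m$. Then $(n/w)^w\le2^m<(n+2)^w$.

There may be almost no words to spare, so the words of low weight have to be used as well. We will use every word whose weight is below a threshold $v^*$ slightly less than $m/2$. The remaining $w$-sets will then be matched with the remaining words.

\subsection{Parameters}

Set
\[
v_0=\lceil\sqrt m\,\rceil,\qquad
v^*=\Bigl\lfloor\frac m2-\frac{m}{10\sqrt w}\Bigr\rfloor,\qquad
r=\lceil w\log^2m\rceil,\qquad
\Lambda=2^{\sqrt m/(50w^2)}.
\]
Since $w^5\le m^{5/11}$, every factor $2^{O(w^3\log^3m)}$ is $\Lambda^{o(1)}$. For $v_0\le v\le v^*$, define
\[
q_v=\lfloor v/w\rfloor-1,\qquad \theta_v=2^{mH(v/m)/w}=y(v/m)^{v/w}.
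\]
Note that $wr=o(q_v)$ and $\binom mv\le\theta_v^w$. The bounds $2d^2\le1-H(1/2-d)\le4d^2$ and $0.4m\le v^*\le m/2$ give
\begin{equation}\label{surplus}
\frac{v^*}{30w^2}\le\log\frac{n}{\theta_{v^*}}\le\frac{v^*}{2w^2}.
\end{equation}
For $v_0\le v<v^*$, choose pairwise disjoint sets $G_v\subseteq[n]$ with $|G_v|=\lceil\theta_v2^{v/(50w^2)}\rceil$, and let $G$ be their union. This is possible, and $|G|\le n/m^4$, because \eqref{surplus} bounds the sum of their sizes by $2mn\,2^{-v^*/(75w^2)}$. Also put $G_{v^*}=[n]$. Then
\begin{equation}\label{groups}
\Lambda\le|G_v|/\theta_v\le2^{v/(2w^2)}\qquad(v_0\le v\le v^*).
\end{equation}

We use the random probes of Section~\ref{sec:fair}. By \eqref{tame}, all sets in $\cB(n,w)$ are tame with probability $1-o(1)$.

\subsection{Properties of the random probes}

The first lemma says that the images of the sets with fewer than $w$ elements are sparsely scattered.

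\begin{lemma}\label{sparse}
With probability $1-o(1)$, the following holds for all $v_0\le v\le v^*$, all $1\le j<w$, and all $U\subseteq[m]$. At most $m^{3w}$ tame $j$-subsets $S$ of $G_v$ satisfy $|F_{q_v}(S)\triangle U|\le2w^2r$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of such sets, and put $u=jv/(wm)$. By Lemma~\ref{yfacts},
\[
y(u)^{v/w}\ge(w/j)^{v/w}\theta_v\ge2^{v/w^2}\theta_v
\qquad\text{and}\qquad y(u)\le m^2 .
\]
Since $q_v\ge v/w-2$, it follows from \eqref{groups} that $|G_v|\,y(u)^{-q_v}\le m^42^{-v/(2w^2)}\le\Lambda^{-1}$.

There are $\Lambda^{o(1)}$ words within distance $2w^2r$ of $U$. Summing Lemma~\ref{key} over them, we may take $\pi_a=\Lambda^{o(1)}y(u)^{-q_v(j-a)}$ for $a<j$, and $\pi_j=1$. Thus $\binom{|G_v|}{j-a}\pi_a\le1$ for all $a$. Lemma~\ref{moments} with $L=m$ gives $(\E Z^m)^{1/m}\le(mw+1)^w\le m^{2w}$. Hence $\Pr[Z>m^{3w}]\le m^{-wm}$, and a union bound finishes the proof.
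\end{proof}

The images of the $w$-sets, in contrast, fill a layer evenly. If $|S|=w$, then $v-2w<|F_{q_v}(S)|<v$. Continue the probe sequence of $\min S$ until exactly $v$ positions are covered, and call the resulting word $b_v(S)$.

\begin{lemma}\label{uniform}
Let $v_0\le v\le v^*$, and let $G'\subseteq[n]$ satisfy $|G'|\ge\Lambda\theta_v/2$. With probability $1-o(1/m)$, every word $U$ of weight $v$ equals $b_v(S)$ for
\[
(1\pm2m^{-2})\binom{|G'|}{w}\Big/\binom mv
\]
tame $w$-subsets $S$ of $G'$.
\end{lemma}

\begin{proof}
Fix $U$, and let $I_S$ indicate that $S$ is tame and $b_v(S)=U$. By symmetry under permutations of $[m]$,
\[
\pi_0:=\E I_S=\Pr[S\text{ is tame}]\Big/\binom mv .
\]
If $b_v(S)=U$, then $F_{q_v}(S)$ is one of at most $(m+1)^{2w}$ subsets of $U$. By Lemma~\ref{key} with $u=v/m$, we may therefore take $\pi_a=\Lambda^{o(1)}\theta_v^{-(w-a)}$ for $a\ge1$.

Put $L=m^6$ and $k=\lfloor|G'|/L\rfloor$. For $P\subseteq G'$ with $|P|\ge k$, let $Z_P$ be the sum of $I_S$ over the $w$-subsets of $P$, and let $Y_P=Z_P/\E Z_P$. Write $\Delta=|P|/\theta_v\ge\Lambda^{1-o(1)}$. In Lemma~\ref{moments}, the term $a=0$ equals $\E Z_P\ge\Lambda^{-o(1)}\Delta^w$, and the other terms sum to at most $\Lambda^{o(1)}\Delta^{w-1}$. Hence
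\[
\E Y_P^L\le(1+m^{-3})^L,\qquad\text{and in particular}\qquad\E Y_P^2\le2 .
\]
Markov's inequality now gives $\Pr[Y_{G'}>1+m^{-2}]\le e^{-m^3}$.

For the lower tail we use Hoeffding's averaging argument~\cite{Ho}. The variable $Y_{G'}$ is the average of $(Y_{P_1}+\dots+Y_{P_L})/L$ over all sequences of $L$ disjoint $k$-subsets of $G'$. Within each sequence the $Y_{P_i}$ are independent. For $z>0$, the inequality $e^{-x}\le1-x+x^2/2$, valid for $x\ge0$, gives $\E e^{-zY_{P_i}}\le e^{-z+z^2}$. By convexity, $\E e^{-zLY_{G'}}\le e^{L(-z+z^2)}$. Taking $z=m^{-2}/2$, we get
\[
\Pr[Y_{G'}<1-m^{-2}]\le e^{-m^2/4}.
\]
The lemma follows from \eqref{tame} and a union bound over $U$.
\end{proof}

The lightest words will be the images of singletons.

\begin{lemma}\label{light}
With probability $1-o(1)$, there are distinct elements $x_U\in[n]\setminus G$, one for each word $U$ with $0<|U|<v_0$, such that the first $|U|$ probes of $x_U$ are the elements of $U$.
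\end{lemma}

\begin{proof}
There are at most $m^{v_0}$ such words. Since $v_0\log m=o(m/w)$, we can reserve for them disjoint pools of $m^{3v_0}$ elements of $[n]\setminus G$. Each element of a pool is suitable with probability at least $m^{-v_0}$, independently of the others. So some pool fails with probability at most $m^{v_0}\exp(-m^{2v_0})$.
\end{proof}

\subsection{Completing the encoding}

To verify Hall's condition, we need a strict form of the fact that an up-set grows denser from layer to layer.

\begin{lemma}\label{shadow}
Let $1\le v<m/2$, and let $\cA$ consist of a fraction $\alpha$ of the words of weight $v$. Among the words of weight at least $v$, the fraction that contain a member of $\cA$ is at least $\alpha+\alpha(1-\alpha)/m$.
\end{lemma}

\begin{proof}
Let $(U,U')$ be a uniform ordered pair of words of weight $v$ at distance two, and put $\xi=\Pr[U\in\cA,\ U'\notin\cA]$. Join two independent uniform words of weight $v$ by a uniformly chosen shortest path of such steps. The path has at most $v$ steps. By symmetry, each step that exists is distributed as $(U,U')$. Hence $\alpha(1-\alpha)\le v\xi$.

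The word $U\cup U'$ is uniform of weight $v+1$, and it contains a member of $\cA$ with probability at least $\alpha+\xi$. The same bound holds in every higher layer, since a uniform $(v+1)$-subset of a uniform word of that layer is itself uniform. At least half of the words of weight at least $v$ have weight greater than $v$. The required fraction is thus at least $\alpha+\xi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Fix probes for which all sets in the ball are tame, the conclusions of Lemmas~\ref{sparse} and~\ref{light} hold, and the conclusion of Lemma~\ref{uniform} holds for every pair $(v,G_v)$ and for $(v^*,[n]\setminus G)$.

The \emph{type} $v(S)$ of a nonempty set $S$ is $v$ if $S\subseteq G_v$ with $v<v^*$, and is $v^*$ otherwise. If $\varnothing\ne S'\subseteq S$, then $v(S')\le v(S)$. We put $\psi(\varnothing)=\varnothing$ and define the other values in four steps.

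\medskip\noindent
(I) \emph{Sets with fewer than $w$ elements.} For $S$ of type $v$ and size $j$, where $1\le j<w$, let
\[
S^-=F_{q_v-(w-j)r}(S),\qquad S^+=F_{q_v-(w-j-1)r}(S).
\]
By Lemma~\ref{fair}, $S^-\subseteq S^+\subseteq F_{q_v}(S)$ and $|S^+\setminus S^-|>j(r-1)$. So the interval $[S^-,S^+]$ contains at least $2^r$ words. All of them are nonzero, have weight less than $v^*$, and lie within distance $w^2r$ of $F_{q_v}(S)$. By Lemma~\ref{sparse}, this interval meets the intervals of at most $mw\cdot m^{3w}<2^r$ sets. We can therefore choose distinct words $\psi(S)\in[S^-,S^+]$ greedily.

If $\varnothing\ne S'\subsetneq S$, then $(S')^+\subseteq S^-$ by Lemma~\ref{fair}. Hence $\psi$ is monotone on $\cB(n,w-1)$. The same lemma gives
\begin{equation}\label{below}
\psi(S')\subseteq F_{q_v}(S)\subseteq b_v(S)
\qquad\text{whenever } |S|=w,\ \ S'\subsetneq S,\ \ v(S)\le v\le v^* .
\end{equation}

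\medskip\noindent
(II) \emph{Words of weight less than $v_0$.} For each such word $U$ that is still unused, redefine $\psi(\{x_U\})=U$. The old image contains $\{x_U\}^-$, whose quota exceeds $v_0$. It therefore contains $U$ and has weight at least $v_0$. Shrinking the image of a singleton preserves both monotonicity and \eqref{below}. All words of weight less than $v_0$ are now used.

\medskip\noindent
(III) \emph{Words of weight $v$, where $v_0\le v<v^*$.} For each such word $U$ that is still unused, Lemma~\ref{uniform} provides a $w$-set $S\subseteq G_v$ with $b_v(S)=U$. Put $\psi(S)=U$. Different words receive different sets, and monotonicity follows from \eqref{below}.

\medskip\noindent
(IV) \emph{The remaining sets.} The words used so far are exactly those of weight less than $v^*$, and each is used once. Let $\cW$ be the set of all other words, and let $\cR$ be the family of $w$-sets that have no image yet. The hypothesis $|\cB(n,w)|\le2^m$ says precisely that $|\cR|\le|\cW|$.

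Form the compatibility graph in which $S\in\cR$ is adjacent to $U\in\cW$ when $b_{v^*}(S)\subseteq U$. By \eqref{below}, any matching that covers $\cR$ completes $\psi$ to a monotone encoding. By Hall's theorem~\cite{Hall}, it suffices to show that every $\cX\subseteq\cR$ has at least $|\cX|$ neighbors.

The family $\cR$ contains all $w$-subsets of $[n]\setminus G$, and these make up a fraction at least $1-m^{-3}$ of all $w$-sets. By Lemma~\ref{uniform}, applied to $[n]\setminus G$ and to $[n]$, every word of weight $v^*$ equals $b_{v^*}(S)$ for $(1\pm\epsilon)\binom nw/\binom m{v^*}$ sets $S\in\cR$, where $\epsilon=3m^{-2}$. Let $\alpha$ be the density of $\cA=\{b_{v^*}(S):S\in\cX\}$ in its layer. Then
\[
\frac{|\cX|}{|\cR|}
\le\frac{\alpha(1+\epsilon)}{\alpha(1+\epsilon)+(1-\alpha)(1-\epsilon)}
\le\alpha+\frac{2\epsilon}{1-\epsilon}\,\alpha(1-\alpha)
\le\alpha+\frac{\alpha(1-\alpha)}{m}.
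\]
By Lemma~\ref{shadow}, the number of neighbors of $\cX$ is at least $|\cW|\cdot|\cX|/|\cR|\ge|\cX|$. The matching exists, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS}
{\sc M.\,Aldridge, O.\,Johnson}, and {\sc J.\,Scarlett},
Group testing: an information theory perspective,
\textit{Found.\ Trends Commun.\ Inform.\ Theory}, \textbf{15} (2019), 196--392.

\bibitem{AH}
{\sc N.\,Alon} and {\sc R.\,Hod},
Optimal monotone encodings,
\textit{IEEE Trans.\ Inform.\ Theory}, \textbf{55} (2009), 1343--1353.

\bibitem{BG}
{\sc G.E.\,Blelloch} and {\sc D.\,Golovin},
Strongly history-independent hashing with applications,
\textit{Proc.\ 48th IEEE Symp.\ Found.\ Comput.\ Sci.} (2007), 272--282.

\bibitem{CEKV}
{\sc Y.M.\,Chee, T.\,Etzion, H.M.\,Kiah}, and {\sc A.\,Vardy},
Domination mappings into the Hamming ball: existence, constructions, and algorithms,
\textit{Adv.\ Math.\ Commun.}, \textbf{17} (2023), 1027--1059; arXiv:1807.10954.

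\bibitem{Fr}
{\sc E.\,Friedgut},
Boolean functions with low average sensitivity depend on few coordinates,
\textit{Combinatorica}, \textbf{18} (1998), 27--35.

\bibitem{GS}
{\sc D.\,Gale} and {\sc L.S.\,Shapley},
College admissions and the stability of marriage,
\textit{Amer.\ Math.\ Monthly}, \textbf{69} (1962), 9--15.

\bibitem{Hall}
{\sc P.\,Hall},
On representatives of subsets,
\textit{J.\ London Math.\ Soc.}, \textbf{10} (1935), 26--30.

\bibitem{Ho}
{\sc W.\,Hoeffding},
Probability inequalities for sums of bounded random variables,
\textit{J.\ Amer.\ Statist.\ Assoc.}, \textbf{58} (1963), 13--30.

\bibitem{JOR}
{\sc S.\,Janson, K.\,Oleszkiewicz}, and {\sc A.\,Ruci\'nski},
Upper tails for subgraph counts in random graphs,
\textit{Israel J.\ Math.}, \textbf{142} (2004), 61--92.

\bibitem{KS}
{\sc W.H.\,Kautz} and {\sc R.C.\,Singleton},
Nonrandom binary superimposed codes,
\textit{IEEE Trans.\ Inform.\ Theory}, \textbf{10} (1964), 363--377.

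\bibitem{MNS}
{\sc T.\,Moran, M.\,Naor}, and {\sc G.\,Segev},
Deterministic history-independent strategies for storing information on write-once memories,
\textit{Theory Comput.}, \textbf{5} (2009), 43--67.

\bibitem{OD}
{\sc R.\,O'Donnell},
\textit{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{RS}
{\sc R.L.\,Rivest} and {\sc A.\,Shamir},
How to reuse a ``write-once'' memory,
\textit{Inform.\ and Control}, \textbf{55} (1982), 1--19.

\end{thebibliography}
\end{document}
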